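\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal T}

\title{Recognising connectedness from cards of half the size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\ell$-deck of a graph lists its $\ell$-vertex induced subgraphs, up to isomorphism and with multiplicity. Spinoza and West showed that the $\lfloor n/2\rfloor$-deck does not determine whether an $n$-vertex graph is connected, and conjectured that the $(\lfloor n/2\rfloor+1)$-deck does. Groenland, Johnston, Scott and Tan proved that cards with $9n/10$ vertices suffice. We prove the conjecture asymptotically for all graphs: the threshold for recognising connectedness is $(1/2+o(1))n$. We also answer a question of Groenland, Johnston, Scott and Tan by showing that reconstructing the degree sequence requires cards of polynomial size.
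\end{abstract}

\section{Introduction}

Graphs in this paper are simple, and are finite unless we say otherwise. The \emph{$\ell$-deck} $\mathcal D_\ell(G)$ is the multiset of isomorphism types of the $\ell$-vertex induced subgraphs of $G$, and its members are called \emph{cards}. A property of $n$-vertex graphs is \emph{recognisable} from the $\ell$-deck if no graph with the property shares its $\ell$-deck with a graph without it. The reconstruction conjecture of Kelly and Ulam concerns $\ell=n-1$. Since each deck determines all smaller ones \cite{Kelly}, every recognisable property has a threshold card size.

Connectedness is the basic test case. It is recognisable from the $(n-2)$-deck for $n\ge6$ (Manvel \cite{Manvel}), and from the $(n-3)$-deck for $n\ge7$ (Kostochka, Nahvi, West and Zirlin \cite{KNWZ3}). Spinoza and West \cite{SW} allowed the number of deleted vertices to grow slowly with $n$. They also showed that $P_n$ and $C_{\lceil n/2\rceil+1}\sqcup P_{\lfloor n/2\rfloor-1}$ have the same $\lfloor n/2\rfloor$-deck, and proposed that this example is extremal.

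\begin{conjecture}[Spinoza and West \cite{SW}]\label{conj}
For $n\ge6$, connectedness of $n$-vertex graphs is recognisable from the $(\lfloor n/2\rfloor+1)$-deck.
\end{conjecture}

Kostochka, Nahvi, West and Zirlin \cite{KNWZa} confirmed this for forests. The best previous bound for general graphs is due to Groenland, Johnston, Scott and Tan \cite{GJST}: it suffices to take $\ell\ge 9n/10$, or about $0.893n$ when $n$ is large. Our main theorem determines the threshold asymptotically.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is an $n_0$ such that, for $n\ge n_0$ and $\ell\ge(1/2+\eps)n$, connectedness of $n$-vertex graphs is recognisable from the $\ell$-deck.
\end{theorem}

The proof uses compactness and gives no explicit $n_0$. It does not settle the exact value in Conjecture~\ref{conj}.

The argument of \cite{GJST} detects a small component $C$ by recovering, from its moments, the distribution of the number of neighbours of a copy of $C$. This breaks down once there can be too many copies of $C$. We use the moment method only for small vertex sets. Our main tool is instead an exact formula, which checks that a copy of $C$ is a component using one extra vertex for each possible location of its root. It therefore suffices to confine the root to a small set. Some algebra shows that this can be done unless $C$ locally resembles an infinite graph with finitely many orbits. We treat that case spectrally if the infinite graph has superlinear growth, and by measuring long thin pieces if it has linear growth. The latter case contains the path and the cycle.

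It is also proved in \cite{GJST} that the degree sequence is determined by the $\ell$-deck when $\ell\ge\sqrt{2n\log(2n)}$. The lower bound given there is $\Omega(\sqrt{\log n})$, and the authors ask whether it can be raised to a power of $n$. Gandikota, Grootveld and Yang \cite{GGY} showed that roughly $\sqrt n$ degree moments are needed, but a deck contains much more than these moments. The question has a short answer.

\begin{theorem}\label{thm:degree}
For all large $n$ and all $\ell\le n^{1/4}/\sqrt{\log n}$, there are two $n$-vertex graphs with the same $\ell$-deck and different degree sequences.
\end{theorem}

Section~\ref{sec:prelim} develops the counting tools. We prove Theorem~\ref{thm:degree} in Section~\ref{sec:degree} and Theorem~\ref{thm:main} in Section~\ref{sec:conn}, and finish with two problems in Section~\ref{sec:end}.

\section{Preliminaries}\label{sec:prelim}

In this section $G$ and $H$ are $n$-vertex graphs with the same $\ell$-deck, and $V$ is the disjoint union of their vertex sets. The \emph{$r$-ball} $B(u,r)$ is the subgraph induced by the vertices within distance $r$ of $u$, rooted at $u$. Isomorphisms of balls preserve roots, and embeddings are always induced. We write $N^i[S]$ for the set of vertices within distance $i$ of $S$, with $N[S]=N^1[S]$ and $N^{-1}[S]=\emptyset$.

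\subsection{Statistics}

A \emph{statistic of weight at most $w$} is a function on $V$ of the form
\[
f(u)=\sum_{u_1,\dots,u_w}\phi(u,u_1,\dots,u_w),
\]
where the $u_i$ range over the graph containing $u$, and the real number $\phi$ depends only on the equalities and adjacencies among its arguments. Statistics of weight at most $w$ form a vector space, and weights add under multiplication. Kelly's Lemma \cite{Kelly} says that $G$ and $H$ have equally many copies of each graph on at most $\ell$ vertices. Thus
\begin{equation}\label{eq:kelly}
\sum_{u\in V(G)}f(u)=\sum_{u\in V(H)}f(u)\qquad\text{whenever $f$ has weight less than $\ell$.}
\end{equation}

A statistic is \emph{local} if it has bounded weight and is a fixed function of the $r$-ball for some fixed $r$. One example is $W_j(u)$, the number of walks of length $j$ from $u$, which has weight $j$. Each value of $W_j$ arises from only finitely many $j$-balls.

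For each possible finite $r$-ball $\tau$ there is a local statistic $w_\tau\ge0$ that vanishes exactly when $B(u,r)\cong\tau$. Indeed, let $n_F(u)$ count the copies of $F$ rooted at $u$, and sum $(n_F(u)-n_F(\tau))^2$ over all rooted graphs $F$ with at most $|\tau|+1$ vertices, all within distance $r$ of the root.

Let $X$ be the zero set of a local statistic $w\ge0$. The \emph{depth} of a vertex in $X$ is its distance from $V\setminus X$, which may be infinite; vertices outside $X$ have depth $0$. Let $d_j(u)$ be the sum of $w$ over the endpoints of all walks of length at most $j$ from $u$. Then $d_j$ is local, and
\begin{equation}\label{eq:depth}
d_j(u)\ne0\quad\text{if and only if $u$ has depth at most $j$.}
\end{equation}

\subsection{Neighbourhoods of small sets}

Here we iterate the moment method of \cite{GJST}. As in that paper, the input is the following consequence of \cite[Theorem A]{BEK}.

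\begin{theorem}\label{thm:BEK}
Let $p$ be a non-zero integer polynomial of degree at most $n$, and suppose that the absolute values of its coefficients sum to at most $A$. Then the multiplicity of $1$ as a root of $p$ is at most $\sqrt{2n\log A}$.
\end{theorem}

\begin{lemma}\label{lem:moments}
For all $q\ge1$ and $\beta>0$ there is a $\delta>0$ with the following property for large $n$. A multiset of at most $e^{\delta n}$ points $b\in\{0,\dots,n\}^q$ is determined by the sums $\sum_b\prod_{a=1}^q\binom{b_a}{j_a}$ with $0\le j_1,\dots,j_q\le\beta n$.
\end{lemma}

\begin{proof}
Suppose two multisets have the same sums. Take $\beta'\le\beta$ and $\delta$ small enough that $2e^{\delta n}\binom nj^q<e^{\beta^2n/2}$ for all $j\le\beta'n$. Given $j_2,\dots,j_q\le\beta'n$, form the polynomial $\sum_b z^{b_1}\prod_{a\ge2}\binom{b_a}{j_a}$ for each multiset. The difference has a root of multiplicity at least $\beta n$ at $1$, so it is zero by Theorem~\ref{thm:BEK}. This settles $q=1$. For larger $q$, fix the value of $b_1$ and apply induction with $\beta'$ in place of $\beta$.
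\end{proof}

The \emph{$R$-profile} of a tuple $(S_1,\dots,S_m)$ of vertex sets consists of the isomorphism type of the subgraph induced by their union, with each $S_a$ marked, together with the numbers
\begin{equation}\label{eq:profile}
\big|N^{i_1}[S_1]\cup\dots\cup N^{i_m}[S_m]\big|,\qquad -1\le i_1,\dots,i_m\le R.
\end{equation}

\begin{lemma}\label{lem:profile}
For all $m$ and $R$ there is a $\delta>0$ with the following property for large $n$ and $\ell\ge n/2$. Every $R$-profile of $m$ sets whose union has at most $\delta n$ vertices occurs equally often in $G$ and $H$.
\end{lemma}

\begin{proof}
We use induction on $R$, for all $m$ at once. The case $R=0$ is Kelly's Lemma. For $R\ge1$, fix the marked subgraph, and let $b_1,\dots,b_q$ be the numbers in \eqref{eq:profile}, each subtracted from $n$. Then $\prod_a\binom{b_a}{j_a}$ counts tuples $(T_1,\dots,T_q)$ in which $T_a$ is a $j_a$-set avoiding the corresponding union.

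For $i\le1$, the condition $T\cap N^i[S]=\emptyset$ is visible in the subgraph induced by $S\cup T$. For $2\le i\le R$, it says that
\[
|N[T]\cup N^{i-1}[S]|=|N[T]|+|N^{i-1}[S]|.
\]
So the sums in Lemma~\ref{lem:moments} count $(m+q)$-tuples with prescribed $(R-1)$-profiles. By induction, these sums agree in $G$ and $H$ for some $\beta>0$ and all small $\delta$. The number of tuples $(S_1,\dots,S_m)$ is at most $e^{\delta'n}$, where $\delta'\to0$ as $\delta\to0$. Hence Lemma~\ref{lem:moments} applies.
\end{proof}

Let $\delta_0$ be the constant given by Lemma~\ref{lem:profile} for $m=3$ and $R=1$. Applying the lemma to the vertex sets of $B(u,0)$, $B(u,r-1)$ and $B(u,r)$ gives the following.

\begin{corollary}\label{cor:balls}
Let $n$ be large and $\ell\ge n/2$. For any integers $r$ and $a$ and any rooted graph $\tau$ with at most $\delta_0n$ vertices, $G$ and $H$ have equally many vertices $u$ with $B(u,r)\cong\tau$ and $|B(u,r+1)|=a$.
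\end{corollary}

\subsection{Verifying large balls}

Balls are counted in \cite{GJST} under the assumption that they all fit on a card. We replace this assumption by a bound on the number of ways in which a ball can first become too large. Say that $u$ \emph{overshoots $v$ at $(i,a)$} if
\[
B(u,i-1)\cong B(v,i-1)\quad\text{and}\quad |B(u,i)|=a>|B(v,i)|.
\]
A vertex $u$ overshoots $v$ at no more than one pair.

\begin{lemma}\label{lem:verify}
Let $U\subseteq V$, $v\in V$ and $R\ge0$. Let $M$ be the set of pairs $(i,a)$ with $i\le R$ at which some vertex of $U$ overshoots $v$, so that $|M|\le|U|$. There is a statistic of weight less than $|B(v,R)|+|M|$ whose restriction to $U$ is the indicator of $B(u,R)\cong B(v,R)$.
\end{lemma}

\begin{proof}
For an embedding $\varphi$ of $B(v,R)$, put
\begin{equation}\label{eq:verify}
P(\varphi)=\prod_{(i,a)\in M}\Big(\big|N[\varphi(B(v,i-1))]\big|-a\Big).
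\end{equation}
Each factor is a sum over one further vertex. So summing $P(\varphi)$ over the embeddings with $\varphi(v)=u$ gives a statistic of the required weight.

Let $u\in U$ and $\varphi(v)=u$. Then $\varphi$ maps $B(v,i)$ into $B(u,i)$ for each $i\le R$. If one of these maps is not onto, the least such $i$ gives an overshoot, and $P(\varphi)=0$. Otherwise $\varphi$ is an isomorphism of $R$-balls, and $P(\varphi)$ is a non-zero number independent of $\varphi$ and $u$. Dividing by this number and by $|\operatorname{Aut}B(v,R)|$ completes the proof.
\end{proof}

We also need a version in which the search stops at certain vertices. Let $X$ be the zero set of a local statistic $w\ge0$. Put $E(u,0)=\{u\}$ and $E(u,i+1)=E(u,i)\cup N[E(u,i)\cap X]$. We regard $E(u,i)$ as a rooted induced subgraph in which the vertices outside $X$ are marked.

\begin{lemma}\label{lem:marked}
Let $U\subseteq V$, and suppose that $E(v,R)$ has at most $s$ marked vertices. There is a statistic of weight $|E(v,R)|+O_{s,w}(|U|+1)$ that is positive at those $u\in U$ with $E(u,R)\cong E(v,R)$, and zero on the rest of $U$.
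\end{lemma}

\begin{proof}
Sum over the embeddings $\varphi$ of $E(v,R)$ with $\varphi(v)=u$, weighting each by the product of $w$ over the images of the marked vertices. Only embeddings that send marked vertices outside $X$ contribute.

Suppose that $u\in U$ admits such an embedding, and that $i\le R$ is least with $E(u,i)\not\cong E(v,i)$. Every contributing $\varphi$ is then an isomorphism up to level $i-1$. If $|E(u,i)|>|E(v,i)|$, insert a factor as in \eqref{eq:verify}, taking neighbours only of the images of unmarked vertices. Otherwise $\varphi(E(v,i))=E(u,i)$, and $E(u,i)$ has more than the $s_i\le s$ marked vertices of $E(v,i)$. The $(s_i+1)$st elementary symmetric function of the values of $w$ on $\varphi(E(v,i))$ then equals a number $a>0$ depending only on $u$. Insert this function minus $a$ as a factor.

Each $u\in U$ thus costs one factor of weight $O_{s,w}(1)$. On isomorphisms, each factor is a non-zero constant, so it only remains to adjust the sign.
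\end{proof}

\subsection{Prescribing the value of a statistic}

Restricting to the vertices where a statistic takes a given value can require a polynomial of degree about $n$ in that statistic. The next lemma makes this much cheaper when those vertices come in many kinds.

\begin{lemma}\label{lem:rank}
Let $y$ be a statistic of weight $a$, let $y_0\in\mathbb R$, and let $g_1,\dots,g_m$ be statistics of weight at most $b$. There are an index $i$ and a statistic $f$ of weight at most $2an/m+b$ such that
\begin{enumerate}
\item[(i)] $f(u)=0$ whenever $y(u)\ne y_0$;
\item[(ii)] $f(u)\ne0$ whenever $y(u)=y_0$, $g_i(u)\ne0$ and $g_{i'}(u)=0$ for all $i'>i$,
\end{enumerate}
provided that at every vertex as in (ii) we also have $g_{i'}(u)=0$ for all $i'<i$. Without this proviso, $i$ and $f$ can be chosen so that (i) holds and $f(u)\neq0$ whenever $y(u)=y_0$, $g_i(u)\ne0$ and $g_{i'}(u)=0$ for all $i'<i$.
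\end{lemma}

\begin{proof}
It suffices to prove the last assertion. Take $f=\sum_iP_i(y)g_i$, where the $P_i$ are polynomials of degree at most $2n/m$. There are more than $2n$ coefficients, so (i) has a solution in which the $P_i$ are not all zero. Dividing every $P_i$ by $y-y_0$ preserves (i), so we may assume that some $P_i(y_0)$ is non-zero. Take the largest such $i$. At the vertices in question, $f=P_i(y_0)g_i\ne0$.
\end{proof}

\section{Reconstructing the degree sequence}\label{sec:degree}

We apply the standard pigeonhole argument for the Prouhet--Tarry--Escott problem (see \cite{BI}) to disjoint unions of cliques.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
For a partition $n=a_1+\dots+a_m$, let $G_a=K_{a_1}\sqcup\dots\sqcup K_{a_m}$. Different partitions give different degree sequences. The number of homomorphisms from a connected graph $F$ to $G_a$ is $\sum_i\chi_F(a_i)$, where $\chi_F$ is the chromatic polynomial. Homomorphism counts multiply over the components of $F$, and the counts from graphs on at most $\ell$ vertices determine the $\ell$-deck by inclusion--exclusion. So $\mathcal D_\ell(G_a)$ is determined by the power sums $\sum_ia_i^j$ with $1\le j\le\ell$. These have at most $n^{\ell^2}\le e^{\sqrt n}$ joint values, whereas $n$ has more than $e^{2\sqrt n}$ partitions when $n$ is large.
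\end{proof}

\section{Recognising connectedness}\label{sec:conn}

Suppose that Theorem~\ref{thm:main} fails for some $\eps>0$. Then, along a sequence of $n\to\infty$, there are a connected graph $G$ and a disconnected graph $H$ with the same $\ell$-deck, where $\ell\ge(1/2+\eps)n$. We take $n$ large and pass to subsequences freely. Since $G$ has a connected card, $H$ has a component with at least $\ell$ vertices. Let $C$ be another component of $H$, and put $h=|C|$. Then
\begin{equation}\label{eq:slack}
\ell-h\ge2\ell-n\ge2\eps n.
\end{equation}
Also $h>\delta_0n$, since otherwise Lemma~\ref{lem:profile} would give an $h$-set $S$ in $G$ with $N[S]=S$.

We pass to a local limit, in the spirit of \cite{BS}. By diagonalisation, we may assume two things for every $r$ and every finite rooted graph $\tau$. First, $|\{u\in V:B(u,r)\cong\tau\}|/n$ tends to a limit, the \emph{frequency} of $\tau$ as an $r$-ball. Second, $\tau$ is an $r$-ball of $C$ either for all large $n$ or for no large $n$. Let $\T_r$ be the set of types $\tau$ for which the former holds.

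A graph is \emph{quasi-transitive} if its automorphism group has finitely many vertex orbits. It has \emph{linear growth} if its $r$-balls have $O(r)$ vertices. The proof consists of the following three lemmas, one for each subsection.

\begin{lemma}\label{lem:limit}
The degrees in $C$ are bounded by a constant $\Delta$. Moreover, there is an infinite connected quasi-transitive graph $\Lambda$ whose $r$-balls are exactly the members of $\T_r$, for every $r$.
\end{lemma}

\begin{lemma}\label{lem:fast}
The graph $\Lambda$ has linear growth.
\end{lemma}

\begin{lemma}\label{lem:slow}
The graph $\Lambda$ does not have exactly two ends.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Imrich and Seifter \cite{IS} proved that an infinite, connected, locally finite, vertex-transitive graph of linear growth has two ends. This extends to quasi-transitive graphs, since joining the nearby vertices of one orbit gives a quasi-isometric transitive graph. So the three lemmas are contradictory.
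\end{proof}

\subsection{Finitely many types}

We start with two observations.

\begin{lemma}\label{lem:isolate}
No statistic of weight at most $\eps n$ is non-zero at a vertex of $C$ and has support of size at most $\eps n$.
\end{lemma}

\begin{proof}
Let $f$ be such a statistic, with $f(v)\ne0$ and $v\in C$. Multiply it by the statistic of Lemma~\ref{lem:verify}, with $R=h$ and $U$ the support of $f$. By \eqref{eq:slack}, the product has weight less than $\ell$. It is supported on the vertices whose rooted component is isomorphic to $(C,v)$. These are the images of $v$ under automorphisms of $H$, and the product equals $f(v)$ at each of them. This contradicts \eqref{eq:kelly}.
\end{proof}

\begin{lemma}\label{lem:tight}
For each $\eta>0$ there is an $r_1=r_1(\eta)\ge1$ with the following property. For every $K$ and every $r\ge r_1$, some finite list of types contains the $r$-balls of all but at most $\eta n$ of the vertices with $W_{r_1}\le K$.
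\end{lemma}

\begin{proof}
Let $\theta_r\le2$ be the total frequency of all finite $r$-balls. This is non-increasing in $r$, so we can choose $r_1$ with $\theta_r>\theta_{r_1}-\eta$ for all $r$. Take a finite list of $r$-balls whose total frequency exceeds $\theta_{r_1}-\eta$. The vertices that have a listed $r$-ball or satisfy $W_{r_1}\le K$ have only finitely many $r_1$-balls, so they number at most $(\theta_{r_1}+o(1))n$.
\end{proof}

For the rest of this subsection, $r_1=r_1(\eps/2)$.

\begin{lemma}\label{lem:few}
For every $K$ there is an $m$ such that any fixed finite family of local statistics takes at most $m$ joint values on $\{v\in C:W_{r_1}(v)\le K\}$.
\end{lemma}

\begin{proof}
Let the statistics depend only on the $r$-ball, where $r\ge r_1$, and take vertices with distinct joint values. At most $4/\eps$ of them share their $r$-ball with more than $\eps n/2$ vertices of $V$; discard these. If $m$ is large, at least $4r_1/\eps$ of the rest, say $v_1,v_2,\dots$, have the same value $y_0$ of $W_{r_1}$.

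By interpolation, there are statistics $g_i$ of bounded weight with $g_i(v_{i'})\ne0$ exactly when $i=i'$. Lemma~\ref{lem:rank} gives a statistic of weight at most $\eps n/2+O(1)$ that is supported on $\{W_{r_1}=y_0\}$ and is non-zero at some $v_i$. Multiply it by $w_\tau$ for each $\tau\not\cong B(v_i,r)$ in the list from Lemma~\ref{lem:tight}. The support now has size at most $\eps n$, contrary to Lemma~\ref{lem:isolate}.
\end{proof}

This leaves open the possibility that $C$ has infinitely many types with larger and larger small balls. The difficulty is that $G$ and $H$ may have linearly many distinct degrees, which makes it expensive to check even one degree. Call $\tau\in\T_k$ \emph{$\beta$-good} if some statistic of weight at most $\beta n$ is non-zero at every vertex with $k$-ball $\tau$, and vanishes at every vertex whose degree differs from that of the root of $\tau$. For given $\beta$ and $k$, we may assume that goodness of each type is independent of $n$ for large $n$.

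\begin{lemma}\label{lem:good}
Let $\beta>0$, and let $k$ be even and sufficiently large in terms of $\beta$. Then all but finitely many members of $\T_k$ are $\beta$-good.
\end{lemma}

\begin{proof}
We use two classical facts.
\begin{enumerate}
\item[(a)] The common zeros of two coprime polynomials in two variables, of degrees $a$ and $b$, impose independent conditions on polynomials of degree at most $a+b$. This is a weak form of the Cayley--Bacharach theorem \cite{EGH}.
\item[(b)] If $F\in\mathbb Q[y,z]$ is irreducible and $\deg_zF\ge2$, then $F(y,\cdot)$ has a rational root for only $o(n)$ integers $y\in[1,n]$. This is Hilbert's irreducibility theorem \cite[Chapter 3]{Serre}.
\end{enumerate}

Suppose that infinitely many types are bad. Only finitely many bad types have any given root degree, by Lemma~\ref{lem:rank} with $y=W_1$ and $g_i=\prod_{i'\ne i}w_{\tau_{i'}}$. So we can fix an arbitrarily large finite set of bad types with distinct root degrees.

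Map each vertex to the point $(y,z)=(W_1,W_k)$ of the plane. A type $\tau\in\T_k$ gives a fixed point $p_\tau$, and a polynomial of degree $e$ in $y,z$ gives a statistic of weight at most $ke$. Let $Z$ be the set of points given by vertices of degree at least $\beta n/4$. A polynomial in $y$ of degree at most $\beta n/4$ removes all unwanted smaller degrees. So $\tau$ is good if some polynomial of weight at most $3\beta n/4$ vanishes on $Z$ but not at $p_\tau$.

Let $d=\lfloor\beta n/(16k)\rfloor$, and let $\rho$ be a constant with $\rho d\ge2n$. Counting coefficients gives non-zero $Q_1,Q_2\in\mathbb Q[y,z]$ that vanish on $Z$, of bidegrees at most $(d,\rho)$ and $(\rho,d)$. Their greatest common divisor $Q$ has degree at most $2\rho$. The points of $Z$ with $Q\ne0$ are common zeros of $Q_1/Q$ and $Q_2/Q$. We can separate $p_\tau$ from these points with weight at most $\beta n/4$: use (a) if $p_\tau$ is also a common zero, and one of the two quotients otherwise. Irreducible factors of $Q$ that do not vanish at $p_\tau$ can be multiplied in at bounded cost.

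It follows that every bad $p_\tau$ lies on a factor of $Q$. If it lies on just one factor, then the points of $Z$ on that factor have at least $\beta n/5$ different values of $y$, since otherwise we could remove these values one at a time. By B\'ezout's theorem, at most $4\rho^2$ points lie on two distinct factors. Thus, if we fixed enough bad types, some irreducible factor $F$ passes through more than $4\rho^2$ of their points, and through points of $Z$ with at least $\beta n/5$ values of $y$. Along a subsequence these bad types are the same for every $n$. By B\'ezout's theorem again, $F$ is then independent of $n$, up to a scalar.

By (b), $F$ is linear in $z$. Since $W_k\ge W_1^{k/2}$, we obtain a set $A$ of at least $\beta n/5$ vertices with distinct degrees, all at least $\beta n/4$, on which
\[
W_k=(\lambda+o(1))W_1^{\alpha}\qquad\text{for fixed }\lambda>0\text{ and }\alpha\ge k/2.
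\]
Let $c(u,u')$ count the common neighbours of $u$ and $u'$. As $W_k(u)=\sum_{u'}c(u,u')W_{k-2}(u')$ and $W_k\le n^2W_{k-2}$, we have
\begin{equation}\label{eq:codegree}
\sum_{u,u'\in A}c(u,u')\frac{W_k(u')}{W_k(u)}\le n^2|A|\le n^3.
\end{equation}
By Cauchy--Schwarz, $\sum_{u,u'\in A}c(u,u')\ge\kappa n^3$, where $\kappa=\beta^4/800$. The degrees in $A$ are distinct, so pairs whose degrees differ by at most $\kappa n/8$ contribute at most $\kappa n^3/2$ to this sum. Hence pairs with $W_1(u')\ge(1+\kappa/8)W_1(u)$ contribute at least $\kappa n^3/4$. Now \eqref{eq:codegree} gives $(\kappa/4)(1+\kappa/8)^{k/2}\le1+o(1)$, which is false for large $k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
First, every $\T_r$ is non-empty. Otherwise the smallest size of an $r$-ball in $C$ tends to infinity, so a maximal set $S\subseteq C$ with pairwise distances greater than $2r$ has size $o(n)$. It satisfies $|N^{2r}[S]|=|N^{2r+1}[S]|=h$. By Lemma~\ref{lem:profile} there is such a set in $G$, which is impossible.

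Choose $K\ge1$ such that, for each $j\le r_1$, the finite $j$-balls with $W_j>K$ have total frequency less than $\eps$. Let $\beta=\eps/(4Kr_1)$, take $k\ge r_1$ as in Lemma~\ref{lem:good}, and put $r=k+r_1$. We claim that $\T_r$ is finite.

By Lemma~\ref{lem:few}, only finitely many of its members have $W_{r_1}\le K$. Also, only finitely many have their root within distance $r_1$ of a vertex $x$ whose $k$-ball is bad. To see this, note that $W_{r_1}(x)$ is bounded over all such $x$. Consider the multiset of values of $W_r$ at the endpoints of walks of length at most $r_1$ from $x$. It has bounded size, so it is determined by finitely many power sums, which are local statistics. By Lemma~\ref{lem:few}, boundedly many multisets arise, and hence boundedly many values of $W_r$.

So if $\T_r$ is infinite, we can take $v\in C$, of a fixed type in $\T_r$, such that $W_{r_1}(v)>K$ and every vertex of $B(v,r_1)$ has a good $k$-ball. Summing squares gives a statistic $f_0$ of weight at most $2\beta n$ that is positive on $B(v,r_1)$ and vanishes at all vertices of degree greater than some constant $D$. Let $j\le r_1$ be least with $W_j(v)>K$. For $i<j$, let $e_i(u)$ be the elementary symmetric function of order $W_i(v)$ in the values of $f_0$ at the endpoints of the walks of length $i$ from $u$. Put
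\[
f=\prod_{i=0}^{j-1}\bigg(e_i\prod_{\substack{0\le a\le KD\\ a\ne W_{i+1}(v)}}(W_{i+1}-a)\bigg).
\]
This has weight at most $\eps n/2+O(1)$, and $f(v)\ne0$. If $f(u)\ne0$ and $W_i(u)=W_i(v)$ for some $i<j$, then every endpoint involved in $e_i(u)$ has degree at most $D$. Thus $W_{i+1}(u)\le KD$, which forces $W_{i+1}(u)=W_{i+1}(v)$. So $f$ is supported on $\{W_j=W_j(v)\}$, which has at most $\eps n$ vertices. This contradicts Lemma~\ref{lem:isolate} and proves the claim.

Let $X$ be the set of vertices whose $r$-ball lies in $\T_r$. Since every $\T_R$ is non-empty, $C$ contains vertices of depth greater than any given constant. If $C\not\subseteq X$, it therefore contains vertices of arbitrarily many bounded depths. By \eqref{eq:depth}, this contradicts Lemma~\ref{lem:few}. So $C\subseteq X$, and both the degree and $W_{r_1}$ are bounded on $C$.

Lemma~\ref{lem:few} now bounds $|\T_R|$ independently of $R$. Hence there is an $r_0$ such that
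\begin{equation}\label{eq:unique}
\text{for $R\ge r_0$, each member of $\T_R$ extends to exactly one member of $\T_{R+1}$.}
\end{equation}
Let $\Lambda$ be the union of the successive extensions of one type. It is infinite because $h\to\infty$, and its $R$-balls lie in $\T_R$. By \eqref{eq:unique} and compactness, any two of its vertices with the same $r_0$-ball lie in the same orbit. Finally, the $r_0$-ball of a vertex of $C$ determines the $r_0$-balls that occur among its neighbours. As $C$ is connected, every type in $C$ occurs in $\Lambda$.
\end{proof}

\subsection{Superlinear growth}

We detect $C$ through an eigenvalue. The use of Chebyshev polynomials in the Laplacian is familiar from diameter bounds such as \cite{CFM}. Here a long thin part of $G$ could produce very small eigenvalues, so we interleave the polynomial with projections that damp such parts.

\begin{proof}[Proof of Lemma~\ref{lem:fast}]
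Suppose that $\Lambda$ does not have linear growth. Implicit constants in this proof depend only on $\Delta$. Let $m$ be a large constant and put $s=\lfloor\delta_0n/(2(\Delta+1)m)\rfloor$. By quasi-transitivity, we can fix $r\ge1$ such that every $r$-ball of $\Lambda$ has at least $(2r+1)n/s$ vertices. Let $X$ be the set of vertices whose $r$-ball lies in $\T_r$. Taking disjoint $r$-balls shows that any geodesic in $G$ contains at most $s$ vertices of $X$.

Call $G$ \emph{exceptional} if it has maximum degree at most $\Delta$ and diameter less than $4s$. In that case $H$ also has maximum degree at most $\Delta$, and we redefine $X=V$.

In each of the two graphs, let $L$ be the principal submatrix of the Laplacian on the vertices of degree at most $\Delta$. Its spectrum lies in $[0,2\Delta]$, and
\[
\langle\psi,L\psi\rangle=\sum_{xy\text{ an edge}}(\psi(x)-\psi(y))^2,
\]
where $\psi$ is extended by zero. Let $\Pi$ be the coordinate projection onto $X$. The Fej\'er polynomial, defined by $Q(2\Delta\sin^2\theta)=(\sin s\theta/(s\sin\theta))^2$, has degree $s-1$ and satisfies
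\[
Q(0)=1,\qquad 0\le Q(x)\le(1+cs^2x)^{-1}\quad\text{for }x\in[0,2\Delta],
\]
for some $c=c(\Delta)>0$. Put $T=\Pi Q(L)\Pi$, and write $T_G$ and $T_H$ for the two resulting matrices.

We claim that $\operatorname{tr}T_G^i=\operatorname{tr}T_H^i$ for $1\le i\le m$. Expand the trace as a sum over closed walks with at most $ms$ steps, where a step may stay in place. For a non-zero term, let $S$ consist of the walk and the $(r-1)$-balls around the $i$ vertices at which $\Pi$ is applied. Then $|N[S]|\le\delta_0n$, and the term can be read from the subgraph induced by $N[S]$. The claim follows from Lemma~\ref{lem:profile} applied to the pairs $(S,N[S])$.

Each vertex $u$ of $G$ lies in a connected $s$-set. For any $\psi$, either $|\psi|\ge|\psi(u)|/2$ throughout this set, or $\langle\psi,L\psi\rangle\ge\psi(u)^2/(4s)$. So $\langle\psi,(1+cs^2L)\psi\rangle=\Omega(s)\psi(u)^2$. The diagonal entries of $(1+cs^2L)^{-1}$ are therefore $O(1/s)$, and
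\begin{equation}\label{eq:trace}
\operatorname{tr}T_G=O(n/s)=O(m).
\end{equation}

Next we find a spectral gap in $G$. Suppose that $G$ is not exceptional, and let $u$ maximise $|\psi|$. There is a geodesic from $u$ that either has length $2s$, or has length at most $4s$ and ends at a vertex of degree greater than $\Delta$. If $|\psi|$ falls below $|\psi(u)|/2$ along it, then $\langle\psi,L\psi\rangle\ge\psi(u)^2/(16s)$. Otherwise, for $\psi\ne0$, it has length $2s$ and contains at least $s$ vertices outside $X$. In both cases
\[
cs^2\langle\psi,L\psi\rangle+\|(1-\Pi)\psi\|^2=\Omega(s)\psi(u)^2\ge\gamma\|\Pi\psi\|^2,
\]
where $\gamma=\Theta(s/n)=\Theta(1/m)$. Thus $1+cs^2L\succeq(1+\gamma)\Pi$, and every eigenvalue of $T_G$ lies in $[0,1/(1+\gamma)]$. On the other hand, the indicator of $C$ is an eigenvector of $T_H$ with eigenvalue $1$.

If $G$ is exceptional, then $\langle\psi,L\psi\rangle\ge\|\psi\|^2/(4sn)$ whenever $\psi$ has sum zero. So $T_G$ has one eigenvalue $1$, and the others again lie in $[0,1/(1+\gamma)]$ with $\gamma=\Theta(1/m)$. Here $T_H$ has the eigenvalue $1$ at least twice.

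A rescaled Chebyshev polynomial $q$ of degree $\lfloor(m-1)/2\rfloor$ has $q(1)=1$ and $|q|\le2e^{-\Omega(\sqrt m)}$ on $[0,1/(1+\gamma)]$. Let $p(x)=xq(x)^2$, which is non-negative for $x\ge0$. In either case, \eqref{eq:trace} gives
\[
\operatorname{tr}p(T_H)-\operatorname{tr}p(T_G)\ge1-O(m)e^{-\Omega(\sqrt m)}>0
\]
for large $m$. This contradicts the equality of the traces.
\end{proof}

\subsection{Two ends}

Assume now that $\Lambda$ has two ends. Fix constants $r>r_0$ and $b$, to be chosen in the next lemma. Let $X_0$ be the set of vertices whose $r$-ball lies in $\T_r$, and let $X$ be the set of $u$ with $B(u,b)\subseteq X_0$. Then $C\subseteq X$, and $X$ is the zero set of a non-negative local statistic. Membership of $X$ is determined by the $r'$-ball, where $r'=r+b$. From now on, depth refers to $X$. A \emph{piece} is a component of the subgraph induced by $X$.

\begin{lemma}\label{lem:tubes}
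The constants $r$ and $b$ can be chosen so that the following hold uniformly for $R\ge1$.
\begin{enumerate}
\item[(i)] If $u$ has depth greater than $R$, then $|B(u,R+r')|=O(R)$.
\item[(ii)] Each piece has $O(R)$ vertices of depth at most $R$.
\item[(iii)] If an embedding of $C$ sends $v$ to a vertex $u\in X$ with $B(u,r)\cong B(v,r)$, then its image contains the piece of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is an $a$ such that $\Lambda-B(x,a)$ has exactly two infinite components for every $x$. Call these the \emph{sides} of $x$, and call the complement of their union the \emph{core} of $x$. Fix $a'$ such that vertices at distance $a'$ have disjoint cores. For two such vertices, delete the side of each that does not contain the other. What remains is finite, since $\Lambda$ has only two ends; call it their \emph{slab}. By quasi-transitivity, slabs have bounded size. Let $b$ bound their diameters.

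For a large fixed $a''$, the core of $x$ and the division into sides are determined by the components of $B(x,a'')-B(x,a)$. So, if $r$ is large enough, cores, sides and slabs are defined intrinsically around every vertex of $X_0$, and have the same local properties as in $\Lambda$.

Given $u_0\in X$, choose $u_1$ and $u_{-1}$ at distance $a'$ on its two sides. Continue in both directions, each time moving distance $a'$ into the side that does not contain the previous vertex. Let $S_i$ be the slab of $u_i$ and $u_{i+1}$. In each direction, stop at the first slab that is not contained in $X_0$, if there is one, and call this slab \emph{terminal}. Terminal slabs are disjoint from $X$. Every edge leaving a non-terminal slab $S_i$ ends in $S_{i-1}$ or $S_{i+1}$, even if the sequence of slabs overlaps itself.

Hence a walk that starts in $S_i$ can be followed through the slabs, with the index changing by at most one per step, until it reaches a terminal slab. This shows that $|B(u_0,R)|=O(R)$ when $u_0$ has depth greater than $R$. Part (i) follows, as the $r'$-balls around vertices of $X$ have bounded size. The same observation shows that the slabs cover the piece of $u_0$. If a vertex of $S_i$ has depth at most $R$, then it is within distance $R+b$ of $V\setminus X_0$, so $i$ is within $R+b$ of a terminal index. This proves (ii).

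For (iii), the embedding maps $B(v,r)$ onto $B(u,r)$. Any neighbour $u'\in X$ of $u$ is thus the image of a vertex $v'$ with $B(u',r-1)\cong B(v',r-1)$. By \eqref{eq:unique}, $B(u',r)\cong B(v',r)$, and we can repeat the argument throughout the piece.
\end{proof}

Our plan is to label a bounded set of vertices that cuts off the long pieces. This lets us compare their total sizes in $G$ and $H$, and shows that they fill about half of $H$. Few enough vertices then remain for Lemma~\ref{lem:verify} to apply.

\begin{proof}[Proof of Lemma~\ref{lem:slow}]
Let $\gamma>0$ be sufficiently small. Implicit constants in $O(\gamma n)$, $O(\delta n)$ and $O(k)$ below depend only on $\Lambda$, $r$ and $b$. Given $\delta>0$, call a piece \emph{long} if it has at least $\delta n$ vertices and is not a component of $G$ or $H$. Let $k=k(\delta)$ be the number of long pieces. Since $\sum_{i\ge0}2^{-i}k(2^{-i})\le4$, we can pass to a subsequence on which $\delta$ and $k$ are fixed and $(k+1)\delta\le\gamma$.

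\medskip\noindent\emph{Step 1: labelling a barrier.}
We find a constant $j$ and a statistic $f$ of weight $O(\delta n)$ whose support is exactly the set $Y$ of vertices of depth $j$ in long pieces, with $|Y|=O(k)$.

Let $r_1=r_1(\delta)$. Call $j>r_1$ \emph{suitable} if it satisfies two conditions. The first is that at most $\delta n$ vertices have depth $j$. The second is that, for each integer $0\le y_0\le\Delta^{r_1}$, some statistic of weight at most $\delta n$ is supported on $\{W_{r_1}=y_0\}$ and is non-zero at every vertex of depth $j$ in that set. A vertex of depth $j$ has $d_j\ne0$ and $d_{j'}=0$ for $j'<j$. So the last assertion of Lemma~\ref{lem:rank}, applied to the statistics $d_j$ in increasing order, shows that the number of unsuitable $j\le J$ is bounded independently of $J$. By Lemma~\ref{lem:tubes}(ii), the long pieces have $O(kJ)$ vertices of depth at most $J$. Taking $J$ to be a large constant gives a suitable $j$ with $|Y|=O(k)$.

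Add up the statistics for the different values of $y_0$. The support of the sum lies in $\{W_{r_1}\le\Delta^{r_1}\}$ and contains every vertex of depth $j$. Take the list of $(j+r')$-balls from Lemma~\ref{lem:tight}, and multiply by $w_\tau$ for each listed $\tau$ whose root does not have depth $j$. The support $U$ now has size at most $2\delta n$. Multiply by $d_j$, and by the sum of the indicators from Lemma~\ref{lem:verify} for the types of $(j-1+r')$-balls around vertices of depth $j$. These balls have bounded size, so the weight remains $O(\delta n)$. The support is now exactly the set of vertices of depth $j$.

For each $v\in Y$, let $R$ be least such that $E(v,R)$ contains at least $\delta n$ vertices of $X$. Then $|E(v,R)|=O(\delta n)$, and Lemma~\ref{lem:tubes}(ii) bounds its number of marked vertices. Multiplying by the sum over $v\in Y$ of the statistics from Lemma~\ref{lem:marked} gives $f$.

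Let $t$ be the larger of $|Y\cap V(G)|$ and $|Y\cap V(H)|$. By Kelly's Lemma, the sum of $\prod_{y\in S}f(y)$ over $t$-sets $S$ is the same in both graphs. So both intersections have size $t$, and the products of $f$ over them are equal and non-zero. Inserting this sum into any count therefore lets us refer to the set $Y$, at a cost of $O(k\delta n)=O(\gamma n)$ vertices.

\medskip\noindent\emph{Step 2: measuring the long pieces.}
Let $\rho=\lceil\delta n\rceil+r'$, and call a vertex \emph{shallow} if its depth is at most $\rho$ and \emph{deep} otherwise. By Lemma~\ref{lem:tubes}(i) and Corollary~\ref{cor:balls}, $G$ and $H$ have equally many deep vertices. We claim that
\begin{equation}\label{eq:shallow}
H\text{ has at most }\ell-h-2\eps n+O(\gamma n)\text{ shallow vertices.}
\end{equation}
If $V(G)\subseteq X$, there are no shallow vertices and this follows from \eqref{eq:slack}. Assume otherwise, and let $I_G$ and $I_H$ be the sets of vertices of depth greater than $j$ in the long pieces of $G$ and $H$. Every deep vertex of $G$ lies in $I_G$. The deep vertices of $H$ include $C$ and, by Lemma~\ref{lem:tubes}(ii), all but $O(\gamma n)$ vertices of $I_H$. Since $h>\delta_0n$, we get
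\[
|I_G|\ge h+|I_H|-O(\gamma n)>|I_H|.
\]

Let $A$ be the set of neighbours of $Y$ that have depth $j+1$. As $N[Y]$ has bounded size, a polynomial of bounded degree in $d_j$ identifies $A$ within it. Consider the $m$-sets that avoid $Y$ and induce a subgraph each of whose components meets $A$. Such a set exists in $G$ exactly when $m\le|I_G|$, and in $H$ exactly when $m\le|I_H|$. By Step~1, the two graphs have equally many such sets for all $m\le\ell-O(\gamma n)$. Hence $|I_H|\ge\ell-O(\gamma n)$. So $H$ has at most $n-h-\ell+O(\gamma n)$ shallow vertices, and \eqref{eq:shallow} follows from \eqref{eq:slack}.

\medskip\noindent\emph{Step 3: finding $C$.}
Fix $v\in C$, let $U=\{u\in V:B(u,\rho)\not\cong B(v,\rho)\}$, and let $M$ be the set of pairs $(i,a)$ at which a vertex of $U$ overshoots $v$. All of these have $i\le\rho$. Write $s_i$ for the number of vertices at distance exactly $i$ from $v$. The number of pairs with $a\le|B(v,i-1)|+\Delta s_{i-1}$ is at most $\Delta|B(v,\rho)|=O(\gamma n)$. By Corollary~\ref{cor:balls}, each remaining pair arises from a vertex of $H$. That vertex is within distance $\rho$ of a vertex of degree greater than $\Delta$, so it is shallow. Different pairs arise from different vertices, so \eqref{eq:shallow} gives
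\[
|M|\le\ell-h-2\eps n+O(\gamma n).
\]

In each graph, sum the quantity $P(\varphi)$ from \eqref{eq:verify} over all embeddings $\varphi$ of $C$ whose image avoids $Y$. By Step~1, this count involves at most $h+|M|+O(\gamma n)\le\ell$ vertices, so the two sums are equal.

If $\varphi(v)\in U$, then $P(\varphi)=0$. Otherwise $\varphi(v)$ has depth greater than $\delta n$, and by Lemma~\ref{lem:tubes}(iii) the image of $\varphi$ contains its piece. If this piece were not a component, it would be long and would contain a vertex of depth $j$, so the image would meet $Y$. Thus $\varphi$ is an isomorphism onto a component. Every such isomorphism avoids $Y$ and gives the same non-zero value of $P$. There is at least one in $H$ and there are none in $G$, a contradiction.
\end{proof}

\section{Conclusion}\label{sec:end}

By Theorem~\ref{thm:main}, Conjecture~\ref{conj} can be wrong by at most $o(n)$. Our argument needs a linear number of spare vertices on each card, both for the moment method and for the polynomials that confine the root. A first step towards the exact value would be an effective error term.

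\begin{problem}
Is there a $c>0$ such that, for large $n$, connectedness is recognisable from the $\ell$-deck whenever $\ell\ge n/2+n^{1-c}$?
\end{problem}

For the degree sequence, Theorem~\ref{thm:degree} and \cite{GJST} place the threshold between $n^{1/4-o(1)}$ and $n^{1/2+o(1)}$.

\begin{problem}
What is the correct exponent for reconstructing the degree sequence?
\end{problem}

\end{document}
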